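\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Sticky Cantor sets by folding and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krushkal proved that for every $d\ge4$ there is a Cantor set in $\R^d$ that no small ambient isotopy moves off itself. His proof rests on the shrinkability of spun Bing decompositions, on Stallings' theorem on the lower central series, and on the Magnus expansion. We give a short proof that assumes none of these and needs only a first course in algebraic topology.
\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}[Krushkal]
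For every $d\ge 4$ there are a Cantor set $C\subset\R^d$ and an $\varepsilon>0$ such that $h(C)\cap C\neq\emptyset$ for every homeomorphism $h$ of $\R^d$ that moves each point by less than $\varepsilon$.
\end{theorem}

In particular $C$ is \emph{sticky}: no sufficiently small ambient isotopy moves it off itself.

\subsection*{Previous work}
There are no sticky Cantor sets when $d\le3$ \cite{Sher}. The question in higher dimensions goes back to Daverman \cite{Dav} and Wright \cite{Wri}, and Krushkal \cite{Kru} settled it. He stated the result for isotopies, and Frolkina \cite[\S3.2]{Fro} noted that it also holds for homeomorphisms. I know of no proof other than Krushkal's, which has two parts.

The first part obtains a Cantor set from the theorem that iterated spun Bing decompositions are shrinkable. This is due to Lininger \cite{Lin} for one spin and to Edwards \cite[Appendix to Part II]{Edw} in general. Edwards constructs an auxiliary decomposition of $\R^3\times[0,\infty)$, shrinks it in a level-preserving way, and then spins the shrinking motions.

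The second part writes two meridians as iterated commutators and follows these expressions through the isotopy. It then computes the nilpotent quotients of a link group by Stallings' theorem \cite{Sta}, and uses the Magnus expansion to see that the meridians do not commute. This is a contradiction, since they lie on a torus.

\subsection*{What is new}
The contribution of this note is a simpler proof of both parts.
\begin{itemize}
\item The group theory is reduced to one cup product in an iterated double cover (Lemma~\ref{meet}). No link group, nilpotent quotient or iterated commutator is computed. The only information carried through the construction is that one fixed loop survives in some finite $2$-group (Lemma~\ref{double}).
\item The shrinking theorem is replaced by one homeomorphism of a square (Lemma~\ref{fold}), which works in all dimensions at once. The Cantor set is built directly as a nested intersection. There are no decomposition spaces or ambient shrinking homeomorphisms.
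\end{itemize}
From algebraic topology we use van Kampen's theorem, Alexander duality, covering spaces, the transfer sequence of a double cover, and the cohomology ring of the torus. All are in \cite{Hat}.

The plan of repeatedly Bing doubling two crossing spheres, and of using the torus around the crossing, is Krushkal's. Removing one wall at a time in Lemma~\ref{fold} adapts Bing's argument in dimension three \cite{Bing}; Freedman and Starbird \cite{FS} describe such three-dimensional shrinks by trees of folded maps. Lemma~\ref{meet} is in the spirit of the mod $p$ results of \cite{Sta}, and towers of $p$-covers were used to study Bing doubles by Cha \cite{Cha}. The wreath product in Lemma~\ref{double} is a classical device; compare \cite{NN}.

\section{Links that must meet}

Fix $d\ge4$ and put $n=d-2$. Cohomology has coefficients in $\Z/2$.

A \emph{link} is a finite disjoint union $L\subset\R^d$ of topological $n$-spheres $S$, each having an open product neighbourhood $S\times\R^2$ with $S=S\times\{0\}$. By Alexander duality, $\R^d\setminus L$ is connected and
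\begin{equation}\label{dual}
H^2(\R^d\setminus L)\cong H_{d-3}(L;\Z/2)=0,
\end{equation}
because $0<d-3<n$.

Write points of $\R^d=\mathbb C\times\mathbb C\times\R^{d-4}$ as $(z,w,\xi)$, and let $\tau(z,w,\xi)=(w,z,\xi)$. Consider the solid torus and the loop
\[
X=\{|z|=1,\ |w|\le1,\ \xi=0\},\qquad m=\{|z|=1,\ w=1,\ \xi=0\}.
\]
The loops $m$ and $\tau m$ form a basis for the fundamental group of the torus $T=X\cap\tau X$.

Say that a link $L$ \emph{detects} $m$ if it misses $m$ and there is a homomorphism $\rho$ from $\pi_1(\R^d\setminus L)$ to a finite $2$-group with $\rho(m)\neq1$. This depends only on the free homotopy class of $m$ in $\R^d\setminus L$.

\begin{lemma}\label{meet}
If two links $L$ and $L'$ both miss $X$ and detect $m$, then $L\cap\tau L'\neq\emptyset$.
\end{lemma}

\begin{proof}
Otherwise $L\cup\tau L'$ is a link. Its complement $W$ contains $T$, and $H^2(W)=0$ by \eqref{dual}.

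Let $\rho$ be a homomorphism showing that $L$ detects $m$. Then $\rho(m)\ne1$, while $\rho(\tau m)=1$ because $\tau m$ bounds a disc in $X$. Symmetrically, there is a homomorphism $\rho'$ from $\pi_1(\R^d\setminus\tau L')$ to a finite $2$-group with $\rho'(m)=1$ and $\rho'(\tau m)\neq1$. So $r=(\rho,\rho')$ maps $\pi_1W$ onto a finite $2$-group $G$, and $H=r(\pi_1T)$ is a product of two nontrivial cyclic $2$-groups. Let $\widetilde W\to W$ be the cover corresponding to $r^{-1}(H)$.

Maximal subgroups of a finite $2$-group have index $2$, so there is a chain of subgroups from $G$ down to $H$ with each index equal to $2$. Hence $\widetilde W\to W$ is a composition of double covers. For any double cover $Y'\to Y$, the transfer sequence
\[
H^2(Y)\longrightarrow H^2(Y')\longrightarrow H^2(Y)
\]
is exact. Therefore $H^2(\widetilde W)=0$.

On the other hand, $T$ lifts to $\widetilde W$. The homomorphism $\pi_1\widetilde W\to H\twoheadrightarrow(\Z/2)^2$ is onto when restricted to $\pi_1T$, so it gives two classes in $H^1(\widetilde W)$ that restrict to a basis of $H^1(T)$. Their cup product is nonzero on $T$, hence nonzero in $H^2(\widetilde W)$. This is a contradiction.
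\end{proof}

It remains to find links that detect $m$ and have small components.

\section{Replacing a sphere by its two folds}

Our model $n$-sphere is the boundary $\Sigma$ of the cube $[-1,1]^{n+1}$. Write its points as $u=(u_0,u')$, where $u'=(u_1,\dots,u_n)$. The two \emph{folds} are the maps
\[
\phi_\pm\colon\Sigma\to\Sigma,\qquad \phi_\pm(u_0,u')=(\pm|u_0|,u').
\]
The next lemma is the spun Bing double, written in coordinates.

\begin{lemma}\label{double}
Let $L$ detect $m$, and let $f\colon\Sigma\to S$ be a homeomorphism onto a component of $L$. Then $S$ can be replaced by two spheres $S_\pm$ so that the result is a link detecting $m$. Moreover, $S_\pm$ can be parametrized by embeddings $f_\pm$ as uniformly close to $f\phi_\pm$ as we wish.
\end{lemma}

\begin{proof}
\emph{The spheres.} Identify a neighbourhood $N$ of $S$ with $\Sigma\times\R^2$, with coordinates $(u;x,y)$ and $f(u)=(u;0,0)$. We may take $N$ to miss $m$ and the other components, and its fibres $\{u\}\times\R^2$ to be as small in $\R^d$ as we wish. For $0<\eta<1$ put
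\[
S_+=\{y=0,\ |x|=\eta+u_0\},\qquad S_-=\{x=0,\ |y|=\eta-u_0\}.
\]
These sets are disjoint, and they are parametrized by the embeddings of $\Sigma$
\begin{align*}
f_+(u)&=\big((1+\eta)|u_0|-\eta,\ u';\ (1+\eta)u_0,\ 0\big),\\
f_-(u)&=\big(\eta-(1+\eta)|u_0|,\ u';\ 0,\ (1+\eta)u_0\big).
\end{align*}
Letting $\eta$ and the zero coordinate vary in these formulas gives product neighbourhoods. So $L'=(L\setminus S)\cup S_+\cup S_-$ is a link. If $\eta$ and the fibres are small, then $f_\pm$ is close to $f\phi_\pm$.

\emph{The meridian is a commutator.} In $N'=N\setminus(S_+\cup S_-)$ the sets
\[
P_+=\{y=0,\ |x|>\eta+u_0\},\qquad P_-=\{x=0,\ |y|>\eta-u_0\}
\]
are disjoint, relatively closed, two-sided hypersurfaces. Recording the signed crossings of a loop with $P_+$ as $a^{\pm1}$, and with $P_-$ as $b^{\pm1}$, defines a homomorphism from $\pi_1N'$ to the free group $F(a,b)$. (It is induced by collapsing the disjoint bicollars $\{|y|<|x|-\eta-u_0\}$ and $\{|x|<|y|-\eta+u_0\}$ onto the loops of a figure eight.)

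Let $\mu$ be the circle $x^2+y^2=9$ in one fibre. It crosses $P_+,P_-,P_+,P_-$ in turn, and the second crossing of each is opposite to the first. With suitable signs and base point, it therefore reads $aba^{-1}b^{-1}$.

\emph{The new homomorphism.} Let $\rho\colon\pi_1(\R^d\setminus L)\to G$ show that $L$ detects $m$. Put $\gamma=\rho(\mu)$ and $k=|G|$. Embed $G$ diagonally in the finite $2$-group $G'=G^{\Z/k}\rtimes\Z/k$, where a generator $\beta$ of $\Z/k$ conjugates $(\gamma_i)_i$ to $(\gamma_{i-1})_i$. For $\alpha=(\gamma^i)_{i\in\Z/k}$ we have
\[
\alpha\beta\alpha^{-1}\beta^{-1}=(\gamma^i\gamma^{-(i-1)})_i=\gamma .
\]
Thus $a\mapsto\alpha$, $b\mapsto\beta$ gives a homomorphism $\pi_1N'\to G'$ that agrees with $\rho$ on $\mu$.

The compact set $D=\Sigma\times\{x^2+y^2\le4\}$ contains $S_\pm$. So $\R^d\setminus L'$ is the union of the open sets $N'$ and $U=\R^d\setminus(L\cup D)$, whose intersection is $N\setminus D$. Both sets are connected, since their union and intersection are. As $n\ge2$, the group $\pi_1(N\setminus D)$ is generated by $\mu$. By van Kampen's theorem, our homomorphisms on $\pi_1N'$ and $\pi_1U$ combine to a homomorphism $\pi_1(\R^d\setminus L')\to G'$. Since $m\subset U$, it sends $m$ to $\rho(m)\neq1$.
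\end{proof}

\section{Folding makes spheres small}

We may reparametrize a sphere before applying Lemma~\ref{double}. We now use this freedom.

Fix $\delta>0$. A \emph{wall} is a hyperplane $u_i=t$ with $1\le i\le n$ and $|t|<1$; note that $i=0$ is excluded. A finite set of walls cuts the cube into closed boxes, whose intersections with $\Sigma$ we call \emph{columns}. Both folds map each column into itself.

For a continuous $f\colon\Sigma\to\R^d$, let $c(f)$ be the least size of a set of walls for which $f$ maps every column to a set of diameter less than $\delta$. Put $c(f)=\infty$ if there is no such set. Thus $c(f)=0$ means that $\diam f(\Sigma)<\delta$. Since only finitely many strict inequalities are involved,
\begin{equation}\label{open}
c(f')\le c(f)\quad\text{for all $f'$ sufficiently close to $f$.}
\end{equation}

\begin{lemma}\label{fold}
If $c(f)>0$, there is a homeomorphism $g$ of $\Sigma$ with $c(fg\phi_\pm)<c(f)$ for both signs.
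\end{lemma}

\begin{proof}
\emph{Suppose that $c(f)$ is finite.} Take an optimal set of walls. We may assume that some of them are perpendicular to the $u_1$-axis. Let $u_1=s$ and $u_1=t$ be the first and last of these, so $s\le t$. Let $\lambda>0$ be small.

In the square with coordinates $(u_0,u_1)$, the end rectangle $\{u_1\le s\}$ is the cone from $(0,s)$ over the arc formed by its three sides other than $u_1=s$. Slide this arc along itself, fixing its ends, until its half $u_0\ge0$ lies within $\lambda$ of the end $(1,s)$. Coning gives a homeomorphism of the rectangle that fixes the side $u_1=s$ and
\[
\text{maps }\{u_0\ge0,\ u_1\le s\}\text{ into }\{s-\lambda\le u_1\le s\}.
\]
In the same way, choose a homeomorphism of the other end rectangle that fixes the side $u_1=t$ and
\[
\text{maps }\{u_0\le0,\ u_1\ge t\}\text{ into }\{t\le u_1\le t+\lambda\}.
\]
Extend by the identity between the rectangles, and leave $u_2,\dots,u_n$ unchanged. This homeomorphism of the cube restricts to a homeomorphism $g$ of $\Sigma$ that preserves every column.

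Now delete the wall $u_1=s$. Each column $E\subset\{u_1\le s\}$ merges with its neighbour $E'$ across that wall, and the other columns are unchanged. The map $g\phi_+$ sends each unchanged column into itself, and sends $E\cup E'$ to within distance $\lambda$ of $E'$. Since $\diam f(E')<\delta$ and $f$ is uniformly continuous, the remaining walls suffice for $fg\phi_+$ when $\lambda$ is small. In the same way, the wall $u_1=t$ can be deleted for $fg\phi_-$.

\emph{Suppose that $c(f)=\infty$.} Take
\[
g(u)=(\lambda u_0,u')\big/\|(\lambda u_0,u')\|_\infty .
\]
Let $u,v\in\Sigma$ have $u'=v'$. If $\|u'\|_\infty<1$, then $|u_0|=|v_0|=1$, so $\phi_\pm u=\phi_\pm v$. If $\|u'\|_\infty=1$, then $g\phi_\pm u$ and $g\phi_\pm v$ are within $\lambda$ of each other. So for small $\lambda>0$ we have $|fg\phi_\pm(u)-fg\phi_\pm(v)|<\delta$ whenever $u'=v'$. By compactness, this also holds whenever $|u'-v'|$ is small enough. A fine grid of walls now shows that $c(fg\phi_\pm)$ is finite.
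\end{proof}

\begin{corollary}\label{small}
Let $L$ detect $m$, let $O$ be an open neighbourhood of a component $S$, and let $\delta>0$. Then $S$ can be replaced by finitely many spheres in $O$, each of diameter less than $\delta$, so that the result is a link detecting $m$. If $\diam S\ge\delta$, at least two spheres are used.
\end{corollary}

\begin{proof}
Parametrize $S$ by $f$, and induct on $c(f)$ in the well-ordered set $\{0,1,2,\dots,\infty\}$. If $c(f)=0$, keep $S$. Otherwise take $g$ from Lemma~\ref{fold} and apply Lemma~\ref{double} to the parametrization $fg$. By \eqref{open}, we can arrange that $c(f_\pm)<c(f)$ and $S_\pm\subset O$. Apply the inductive hypothesis to $S_+$ and then to $S_-$.
\end{proof}

\section{Proof of the theorem}

Let $L_0$ be the round $n$-sphere bounding the $(d-1)$-ball
\[
\{\operatorname{Im}z=0,\ \ |z-2|^2+|w|^2+|\xi|^2\le4\}.
\]
The solid torus $X$ meets the hyperplane $\operatorname{Im}z=0$ in two discs. The one at $z=1$ lies in the interior of the ball, and the one at $z=-1$ lies outside it. So $L_0$ misses $X$, and $m$ crosses the ball exactly once, transversally. The linking number mod $2$ shows that $L_0$ detects $m$. Choose a compact neighbourhood $K_0$ of $L_0$ that misses $X$, and put $\varepsilon=\dist(K_0,X)$.

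We construct links $L_j$ detecting $m$ and compact sets $K_0\supset K_1\supset\cdots$. Each $K_j$ is a disjoint union of compact neighbourhoods of the components of $L_j$, which we call \emph{blocks}. Given $L_{j-1}$ and $K_{j-1}$, choose $\delta<1/j$ smaller than the diameter of every component of $L_{j-1}$. Apply Corollary~\ref{small} to each component in turn, with $O$ the interior of its block, and call the result $L_j$. Surround the components of $L_j$ by disjoint blocks of diameter less than $1/j$, each inside an old block.

Every block contains at least two blocks of the next stage, and the diameters tend to zero. So $A=\bigcap_jK_j$ is a Cantor set. The set
\[
C=A\cup\tau A
\]
is also a Cantor set: it is compact, it has no isolated points, and a union of two zero-dimensional compact sets is zero-dimensional.

Let $h$ be a homeomorphism of $\R^d$ that moves each point by less than $\varepsilon$. For $p\in X$, the segment from $p$ to $h^{-1}(p)$ misses $K_0$. Hence $h^{-1}(X)$ misses $L_j$, and $h^{-1}(m)$ is homotopic to $m$ in $\R^d\setminus L_j$. It follows that the link $h(L_j)$ misses $X$ and detects $m$.

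By Lemma~\ref{meet}, $h(L_j)$ meets $\tau L_j$ for every $j$. So the nested compact sets $h(K_j)\cap\tau K_j$ are all nonempty, and so is their intersection $h(A)\cap\tau A\subset h(C)\cap C$. \qed

\end{document}
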